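\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{questions}[theorem]{Questions}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cR}{{\mathcal R}}
\let\Re\undefined
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\hol}{Hol}

\begin{document}

\title{A Gleason--Kahane--\.Zelazko theorem for Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a linear functional on a Bergman space $A^p_\alpha$ ($0<p<\infty$, $\alpha>-1$) that annihilates no cyclic function is a multiple of a point evaluation. No continuity hypothesis is needed. This settles the Bergman-space case of a problem of Mashreghi and Ransford. The main step is to express every function in $A^p_\alpha$ as a sum of a bounded number of cyclic functions.

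We also treat Dirichlet-type spaces, and show that the theorem breaks down at the endpoint $p=\infty$ and for all radial weights that decay faster than every power.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

We write $\DD$ for the open unit disk, $\TT$ for its boundary and $\hol(\DD)$ for the space of functions holomorphic on $\DD$. For $0<p<\infty$ and $\alpha>-1$, the Bergman space $A^p_\alpha$ is formed by the $f\in\hol(\DD)$ with
\[
\|f\|^p:=\int_\DD|f|^p\,dA_\alpha<\infty,\qquad dA_\alpha(z):=(1-|z|^2)^\alpha\,dA(z),
\]
where $dA$ is area measure. A function is \emph{cyclic} if its polynomial multiples are dense in the space. Cyclic functions have no zeros, but the converse is false. A general reference is \cite{HKZ00}.

The purpose of this paper is to prove the following theorem.

\begin{theorem}\label{T:main}
Let $0<p<\infty$ and $\alpha>-1$. If a linear functional $\Lambda:A^p_\alpha\to\CC$ satisfies $\Lambda(1)=1$ and annihilates no cyclic function, then $\Lambda$ is evaluation at a point of $\DD$.
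\end{theorem}

The model for this statement is the Gleason--Kahane--\.Zelazko (GKZ) theorem \cite{Gl67,KZ68}: a unital linear functional on a commutative unital Banach algebra that annihilates no invertible element is a character. Analogues without a continuity hypothesis were found by Mashreghi and T.~Ransford \cite{MR15} for Hardy spaces, and by Mashreghi, J.~Ransford and T.~Ransford \cite{MRR18} for Dirichlet spaces with superharmonic weights. Chu, Hartz, Mashreghi and T.~Ransford \cite{CHMR22} then treated all spaces with a normalized complete Pick kernel, testing only on cyclic functions.

All these proofs write the functions of the space as quotients of multipliers, which is impossible in $A^p_\alpha$. For Bergman spaces with $p\ge1$, the conclusion was known for \emph{continuous} $\Lambda$ \cite[Theorem~3.1]{MR15}, and \cite[Problem~8.1]{MR18} asks whether continuity is automatic in that theorem. To our knowledge, Theorem~\ref{T:main} is new even for $A^2_0$ with nowhere-vanishing functions in place of cyclic ones.

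As in \cite{MR15,MRR18}, there is a consequence for operators.

\begin{theorem}\label{T:wco}
Suppose that a linear map $T:A^p_\alpha\to\hol(\DD)$ takes every cyclic function to a function without zeros. Then $Tf=\psi\cdot(f\circ\phi)$ for all $f\in A^p_\alpha$, where $\phi$ is a holomorphic self-map of $\DD$ and $\psi\in\hol(\DD)$ has no zeros.
\end{theorem}

We also obtain a result for the Dirichlet-type spaces $\cD^p_\alpha:=\{f\in\hol(\DD):f'\in A^p_\alpha\}$. The main theorem of \cite{MRR18} is its case $p=2$, $\alpha=0$.

\begin{theorem}\label{T:dir}
Let $1<p<\infty$ and $\alpha>-1$, with $\alpha\ne p-1$. If a linear functional $\Lambda:\cD^p_\alpha\to\CC$ satisfies $\Lambda(1)=1$ and annihilates no nowhere-vanishing function, then $\Lambda$ is evaluation at a point of $\DD$.
\end{theorem}

The excluded space $\cD^2_1=H^2$ is covered by \cite{MR15}, so for $p=2$ the conclusion holds for every $\alpha>-1$.

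Theorem~\ref{T:main} turns out to be equivalent to the assertion that the cyclic functions span $A^p_\alpha$ algebraically. Most of the paper is devoted to the following more precise statement.

\begin{theorem}\label{T:sum}
For $0<p<\infty$ and $\alpha>-1$ there is an integer $N=N(p,\alpha)$ such that every function in $A^p_\alpha$ is a sum of $N$ cyclic functions.
\end{theorem}

Our last theorem shows that some restriction on the weight and on $p$ is necessary. In particular, the general form of \cite[Problem~8.1]{MR18} has a negative answer, even for Hilbert spaces and even if one tests on all nowhere-vanishing functions.

\begin{theorem}\label{T:fail}
Let $X$ be one of the following spaces:
\begin{enumerate}[\upshape(a)]
\item $\hol(\DD)\cap L^p(v(|z|)\,dA)$, where $0<p<\infty$ and $v$ is a positive continuous function on $[0,1)$ with $v(r)=O((1-r)^k)$ for every $k$;
\item the space of $f\in\hol(\DD)$ with $(1-|z|^2)^a|f(z)|\to0$ as $|z|\to1$, normed by $\sup_\DD(1-|z|^2)^a|f(z)|$, where $a>0$.
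\end{enumerate}
Then there is a discontinuous linear functional $\Lambda$ on $X$ with $\Lambda(1)=1$ that annihilates no nowhere-vanishing function.
\end{theorem}

In \S\ref{S:main} we prove Theorems~\ref{T:main}--\ref{T:dir}, taking Theorem~\ref{T:sum} for granted. The latter is reduced in \S\ref{S:sum} to a proposition which is established in \S\ref{S:prop}. Theorem~\ref{T:fail} is the subject of \S\ref{S:fail}, and \S\ref{S:conclusion} lists some questions that remain open.

\section{Proofs of Theorems~\ref{T:main}, \ref{T:wco} and \ref{T:dir}}\label{S:main}

We start from an algebraic criterion. The characters $\chi_g$ in its proof come from the module theorem \cite[Theorem~1.2]{MR15}. That theorem uses a common-multiple hypothesis to show that they coincide. We show that, on the disk, no such hypothesis is needed.

\begin{theorem}\label{T:crit}
Let $X$ be a subspace of $\hol(\DD)$ such that $(f-f(a))/(z-a)\in X$ whenever $f\in X$ and $a\in\DD$. Let $\cM\subset\hol(\DD)$ be a Banach algebra containing $1$ and $z$, with $\cM X\subset X$. Let $Y\subset X$ be a set of nowhere-vanishing functions such that $1\in Y$, and such that $hY\subset Y$ if $h$ is invertible in $\cM$ or $h=z-\lambda$ with $|\lambda|\ge1$. The following are equivalent:
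\begin{enumerate}[\upshape(i)]
\item $Y$ spans $X$;
\item every linear functional $\Lambda$ on $X$ with $\Lambda(1)=1$ and $0\notin\Lambda(Y)$ is evaluation at a point of $\DD$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i), and let $\Lambda$ be as in (ii). For $g\in Y$, the GKZ theorem shows that $\chi_g(h):=\Lambda(hg)/\Lambda(g)$ is a character on $\cM$. The point $a_g:=\chi_g(z)$ lies in $\DD$, since $(z-\lambda)g\in Y$ for $|\lambda|\ge1$. Thus $\Lambda(Pg)=P(a_g)\Lambda(g)$ for every polynomial $P$.

Let $a$ be the point attached to $g=1$, and suppose that $b:=a_g\ne a$ for some $g\in Y$. By (i), we can write
\[
g=g(b)+(z-b)\sum_{i=1}^nc_ig_i\qquad(c_i\in\CC,\ g_i\in Y).
\]
Choose a polynomial $P$ with $P(b)=1$ that vanishes at $a$ and at each $a_{g_i}\ne b$. Then
\[
\Lambda(g)=\Lambda(Pg)=g(b)P(a)+\sum_ic_iP(a_{g_i})(a_{g_i}-b)\Lambda(g_i)=0,
\]
a contradiction. Hence $a_g=a$ for all $g\in Y$. By (i), $\Lambda$ vanishes on $(z-a)X$. This set contains $f-f(a)$ for each $f\in X$, so $\Lambda(f)=f(a)$.

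If (i) fails, take a linear functional $\Lambda_0\ne0$ that vanishes on $Y$, and put $\Lambda(f):=f(0)+\Lambda_0(f)$. Then $0\notin\Lambda(Y)$. Also $\Lambda$ agrees with evaluation at $0$ on the polynomials, which lie in the span of $Y$, but not on all of $X$. So (ii) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Take $X=A^p_\alpha$ and $\cM=H^\infty$, and let $Y$ be the set of cyclic functions. The polynomials are dense, so $1\in Y$. By dominated convergence, the closure $[g]$ of the polynomial multiples of $g$ contains $H^\infty g$. Hence $[hg]=[g]$ if $h$ is invertible in $H^\infty$. The same holds for $h=z-\lambda$ with $|\lambda|\ge1$, because $(z-\lambda)/(z-t\lambda)\to1$ boundedly on $\DD$ as $t\downarrow1$. Now combine Theorems~\ref{T:sum} and~\ref{T:crit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:wco}]
We argue as in \cite{MR15}. The function $\psi:=T1$ has no zeros. For each $\zeta\in\DD$, Theorem~\ref{T:main} shows that $f\mapsto(Tf)(\zeta)/\psi(\zeta)$ is evaluation at some $\phi(\zeta)\in\DD$. Finally, $\phi=(Tz)/\psi$ is holomorphic.
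\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:dir}]
If $\alpha>p-1$, then $\cD^p_\alpha=A^p_{\alpha-p}$, and Theorem~\ref{T:main} applies. Otherwise $s:=1-(1+\alpha)/p\in(0,1)$, and $\cD^p_\alpha$ is the Besov space of those $f\in H^p$ with
\[
\int_{-\pi}^\pi\|f(e^{it}\,\cdot)-f\|_{L^p(\TT)}^p\,\frac{dt}{|t|^{1+sp}}<\infty
\]
(see \cite[Appendix~2]{Pe03}). This condition passes from $f$ to $|f|$. It then passes to the Herglotz integral $h$ of $|f|$, because the Herglotz transform is bounded on $L^p(\TT)$ and commutes with rotations. Since $\Re h\ge|f|$ on $\DD$, the formula $f=(f+h+1)-(h+1)$ expresses $f$ as a difference of nowhere-vanishing functions in $\cD^p_\alpha$. Apply Theorem~\ref{T:crit}, with $\cM$ the multiplier algebra and $Y$ the set of nowhere-vanishing functions.
\end{proof}

\section{Proof of Theorem~\ref{T:sum}}\label{S:sum}

We shall factor $f$ into many functions of very slow growth, and decompose these at random, independently of one another. The first step is possible by a theorem of Horowitz.

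\begin{theorem}[\cite{Ho77}; see also \cite{KR17}]\label{T:Ho}
If $f\in A^p_\alpha$ and $m\ge1$, then $f=f_1\cdots f_m$ with $f_1,\dots,f_m\in A^{mp}_\alpha$.
\end{theorem}

For the second step we need some notation. Given an integer $Q\ge3$, put
\[
\delta_n:=Q^{-n},\qquad L_n(z):=1+2\delta_n-|z|,\qquad\omega_n(z):=\delta_n/L_n(z),
\]
and let $\DD_n:=\{|z|<1+2\delta_n\}$ and $\Delta_n:=\{|z|\le1+\delta_n\}$. For $n\ge1$ we have $\DD_n\subset\Delta_{n-1}$, and on $\DD_n$
\begin{equation}\label{E:omega}
\omega_{n-1}\le\min(1,Q\omega_n),\qquad\omega_n\le4\omega_{n-1}\ \text{ wherever }\omega_n\le2.
\end{equation}
Note also that $|z|^{Q^n}\le e^{2-1/\omega_n(z)}$ on $\DD_n$.

\begin{proposition}\label{P:three}
Given $p>0$ and $H\ge1$, there exist $Q\ge3$ and $\kappa_0>0$ with the following property. Let $0<\kappa\le\kappa_0$, let $C_0>0$ and let $J\subset\{1,2,\dots\}$. Let $(\varphi_n)_{n\ge1}$ be polynomials and $(w_n)_{n\ge0}$ positive functions on $\CC$, with $w_0$ constant, such that:
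\begin{enumerate}[\upshape(1)]
\item $\log w_n$ is Lipschitz with constant $H\kappa/\delta_n$;
\item if $n\in J$, then $e^\kappa\le w_n/w_{n-1}\le e^{H\kappa}$ on $\TT$, and
\[
|\varphi_n(r\xi)|\le C_0w_n(\xi)\omega_{n-1}(r\xi)^2\qquad(\xi\in\TT,\ 0\le r<1+2\delta_n);
\]
\item if $n\notin J$, then $w_n=w_{n-1}$ and $\varphi_n=0$.
\end{enumerate}
Then there are random nowhere-vanishing functions $g_1,g_2,g_3\in\hol(\DD)$ with $g_1+g_2+g_3=\sum_n\varphi_n$, and a non-random constant $C$, such that for all $n\ge0$
\begin{align}
\EE|g_j(r\xi)|^p&\le Cw_n(\xi)^p&&(\xi\in\TT,\ \delta_{n+1}\le1-r\le\delta_n),\label{E:moment}\\
\bigl|\log|g_j(z)|\bigr|&\le Ce^{\#(J\cap[1,n])}&&(|z|\le1-\delta_n).\label{E:quiet}
\end{align}
\end{proposition}

Long gaps in $J$ will give us cyclicity, by way of the familiar device of dividing by dilates.

\begin{lemma}\label{L:cyc}
Let $G\in A^p_\alpha$. Suppose that there are $r_k\to1$ and $\lambda_k\ge1$ such that $1/\lambda_k\le|G|\le\lambda_k$ on $\{|z|\le r_k\}$, and
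\[
\lambda_k^t(1-r_k)\to0\ \text{ for every }t>0,\qquad\lambda_k^p\int_{|z|>r_k}|G|^p\,dA_\alpha\to0.
\]
Then $G$ is cyclic.
\end{lemma}

\begin{proof}
Put $G_k(z):=G(r_kz)$ and $s_k:=\sqrt{1-r_k}$. Cauchy's estimate gives $|G-G_k|\le\lambda_ks_k$ for $|z|\le r_k-s_k$. The rest of $\DD$ has $A_\alpha$-measure $O(s_k^{1+\alpha})$. Therefore
\[
\|G/G_k-1\|^p\le C\lambda_k^{2p}(s_k^p+s_k^{1+\alpha})+C\lambda_k^p\int_{|z|>r_k}|G|^p\,dA_\alpha\to0.
\]
Since $1/G_k\in H^\infty$, it follows that $1\in[G]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sum}]
Set $H:=2(4+\alpha)/(1+\alpha)$, and take $Q,\kappa_0$ from Proposition~\ref{P:three}. Choose $m$ so large that $q:=mp\ge2$ and $\kappa:=(1+\alpha)(\log Q)/(2q)\le\kappa_0$. Then
\[
e^{q\kappa}=Q^{(1+\alpha)/2},\qquad e^{qH\kappa}=Q^{4+\alpha},\qquad2/q\le H\kappa.
\]
Factor $f=f_1\cdots f_m$ with $f_i\in A^q_\alpha$. In this proof, constants $C$ may depend on $p$, $\alpha$ and the $f_i$.

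\emph{Step 1: splitting the factors.}
Write $f_i=\sum_{l\ge1}\varphi_{i,l}$, where $\varphi_{i,l}$ collects the Taylor terms with degree in $[Q^{l-1},Q^l)$, the constant term being included in $\varphi_{i,1}$. Let $M_q(r,\cdot)$ denote the $L^q$-mean on the circle of radius $r$. As these means increase with $r$, the numbers
\[
t_l:=\delta_l^{1+\alpha}\sum_iM_q(1-\delta_l,f_i)^q
\]
are summable. By M.~Riesz's theorem and the bound on the degree,
\[
M_q(1+3\delta_l,\varphi_{i,l})\le CM_q(1-\delta_l,\varphi_{i,l})\le CM_q(1-\delta_l,f_i).
\]
For $l\ge2$ and $r\le1+3\delta_l$ we also have $M_q(r,\varphi_{i,l})\le r^{Q^{l-1}}M_q(1+3\delta_l,\varphi_{i,l})$. Integrating in $r$ gives, for all $l\ge1$,
\begin{equation}\label{E:block}
\int_{|z|<1+3\delta_l}|\varphi_{i,l}|^q\,\omega_{l-1}^{-3q}\,dA\le C\delta_l^{-\alpha}t_l.
\end{equation}

Choose integers $0=a_0<a_1<b_1<a_2<b_2<\cdots$ such that, with $\lambda_k:=\exp(e^{2a_k})$,
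\begin{equation}\label{E:gaps}
b_k\ge2a_k,\qquad\delta_{b_k}\le\lambda_k^{-k},\qquad\sum_{l>a_{k+1}}t_l\le\delta_{b_k}^{2+\alpha}\qquad(k\ge1).
\end{equation}
Congruences will be taken modulo $m+1$. For $\nu\in\{0,\dots,m\}$, define sets of positive integers
\[
I_\nu:=\bigcup_{k\equiv\nu}(a_k,a_{k+1}],\qquad J_\nu:=\{1,2,\dots\}\setminus\bigcup_{k\ge1,\ k\not\equiv\nu}(a_k,b_k].
\]
Then $I_\nu\subset J_\nu$, and $f_i=\sum_\nu f_{i,\nu}$, where $f_{i,\nu}:=\sum_{l\in I_\nu}\varphi_{i,l}$.

\emph{Step 2: majorants.}
Fix $i$ and $\nu$. Let $J:=J_\nu$, and let $\varphi_l:=\varphi_{i,l}$ for $l\in I_\nu$ and $\varphi_l:=0$ otherwise. For $n\ge1$ and $\zeta\in\CC$, consider the maximal function of Peetre type
\[
\mu_n(\zeta):=\sup_{l\ge n}\ \sup_{z\in\DD_l}\ e^{-H\kappa(l-n)}\,|\varphi_l(z)|\,\omega_{l-1}(z)^{-3}\Bigl(1+\frac{|\zeta-z|}{\delta_n}\Bigr)^{-2/q}.
\]
Apply the submean inequality to $|\varphi_l|^q$ on disks of radius $\delta_l$, where the other factors are essentially constant. Using \eqref{E:block} and the bound $\int_\TT(1+|\xi-z|/\delta_n)^{-2}|d\xi|\le C\delta_n$, we obtain
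\[
\int_\TT\mu_n^q\le C\sum_{l\ge n,\ l\in I_\nu}Q^{-(4+\alpha)(l-n)}\,\delta_n\,\delta_l^{-2-\alpha}\,t_l.
\]
In other words,
\begin{equation}\label{E:Y}
Y_n:=\delta_n^{1+\alpha}\int_\TT\mu_n^q\le C\sum_{l\ge n,\ l\in I_\nu}Q^{-2(l-n)}t_l.
\end{equation}
Either $\mu_n\equiv0$, or $\log\mu_n$ is Lipschitz with constant $2/(q\delta_n)$. Hence $\sup_\TT\mu_n^q\le C\delta_n^{-2-\alpha}Y_n$.

If $n\in(a_k,b_k]$ with $k\not\equiv\nu$, then only indices $l>a_{k+1}$ occur in \eqref{E:Y}, so $\sup_\TT\mu_n\le C$ by \eqref{E:gaps}. We may therefore choose a constant $w_0>0$ that majorizes $\mu_n$ on $\TT$ for $n=1$ and for all $n\notin J$. Put
\[
w_n:=\max(e^\kappa w_{n-1},\mu_n)\quad(n\in J),\qquad w_n:=w_{n-1}\quad(n\notin J).
\]
Then $\mu_n\le w_n$ on $\TT$ for all $n\ge1$. The definition of $\mu_n$ gives $\mu_{n+1}\le e^{H\kappa}\mu_n$, and also $|\varphi_n(r\xi)|\le(1+Q)\mu_n(\xi)\omega_{n-1}(r\xi)^2$ on $\DD_n$. So hypotheses (1)--(3) of Proposition~\ref{P:three} hold.

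Let $X_n:=\delta_n^{1+\alpha}\int_\TT w_n^q$ and $\vartheta:=Q^{-(1+\alpha)/2}$. Then $X_n\le\vartheta X_{n-1}+Y_n$ for all $n\ge1$, so $\sum_nX_n<\infty$. Moreover $X_n=\vartheta^2X_{n-1}$ for $n\notin J$. Thus, for $k\ge1$ with $k\not\equiv\nu$, \eqref{E:gaps} and \eqref{E:Y} give $X_{b_k}\le C\vartheta^{b_k}$ and $\sum_{n>b_k}Y_n\le C\delta_{b_k}^{2+\alpha}$. Consequently
\begin{equation}\label{E:tail}
\sum_{n\ge b_k}X_n\le C\delta_{b_k}^{(1+\alpha)/2}.
\end{equation}

\emph{Step 3: multiplying out.}
Use Proposition~\ref{P:three} to write each $f_{i,\nu}$ as $\sum_{j=1}^3g_{i,\nu,j}$, independently for different pairs $(i,\nu)$. Then $f$ is the sum of the $(3m+3)^m$ products
\[
G=\prod_{i=1}^mg_{i,\nu_i,j_i}.
\]
It suffices to show that each of them is almost surely a cyclic element of $A^p_\alpha$.

Let $w_{i,n}$ be the majorants attached to $(i,\nu_i)$. By independence, \eqref{E:moment} and the inequality of arithmetic and geometric means,
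\[
\EE|G(r\xi)|^p\le C\prod_iw_{i,n}(\xi)^p\le C\sum_iw_{i,n}(\xi)^q\qquad(\delta_{n+1}\le1-r\le\delta_n).
\]
Since $\sum X_n<\infty$ for each $i$, we get $\EE\|G\|^p<\infty$.

Some residue class modulo $m+1$ contains none of $\nu_1,\dots,\nu_m$. Let $k\ge1$ run through this class, and put $r_k:=1-\delta_{b_k}$. By \eqref{E:tail} and \eqref{E:gaps},
\[
\EE\sum_k\lambda_k^p\int_{|z|>r_k}|G|^p\,dA_\alpha\le C\sum_k\lambda_k^{p-k(1+\alpha)/2}<\infty,
\]
so the terms of the series on the left tend to zero almost surely. None of the sets $J_{\nu_i}$ meets $(a_k,b_k]$. Hence \eqref{E:quiet} gives $|\log|G||\le Ce^{a_k}\le\log\lambda_k$ on $\{|z|\le r_k\}$ for large $k$. Finally, $1-r_k\le\lambda_k^{-k}$. Lemma~\ref{L:cyc} now shows that $G$ is almost surely cyclic.
\end{proof}

\section{Proof of Proposition~\ref{P:three}}\label{S:prop}

We shall build a holomorphic map $g=(g_1,g_2,g_3)$ one scale at a time. Its length will stay much larger than the sum of its coordinates, so that the terms $\varphi_n$ can be absorbed as small perturbations. To make the length grow, we push the boundary along small analytic disks on which a plurisubharmonic function increases. This technique comes from the theory of proper holomorphic disks; see Forstneri\v c and Globevnik \cite{FG01}. Here we must also control the sum of the coordinates and the $p$-th moment of the length.

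\subsection{Small analytic disks}
Let $\Omega:=(\CC\setminus\{0\})^3$, and let $|x|$ denote the Euclidean norm. For $x\in\Omega$ and $u\in\CC^3$, write $xe^u:=(x_je^{u_j})_j$ and
\begin{gather*}
S(x):=x_1+x_2+x_3,\qquad\beta(x):=\overline x/|x|^2,\\
d_j(x):=1+\log\frac{|x|}{|x_j|},\qquad D:=d_1+d_2+d_3,\qquad\|u\|_x:=\max_j\frac{|u_j|}{d_j(x)}.
\end{gather*}
With $c:=\min(1/3,\,1/(6p))$, define
\[
\Phi(x):=\log|x|-c\sum_j\log d_j(x).
\]
Since $1\le d_j\le D$, we have
\begin{equation}\label{E:Phi}
e^{\Phi(x)}\le|x|,\qquad|x|^p\le e^{p\Phi(x)}D(x)^{1/2}.
\end{equation}

The following observations make all our Taylor expansions uniform in $x$. Let $\cR$ be the unital algebra generated by the functions $d_j^kx_j/|x|$ ($k\ge0$), their conjugates, $1/d_j$ and $d_j/D$. As $|x_j|/|x|=e^{1-d_j}$, every element of $\cR$ is bounded. Writing $\partial_i:=x_i\,\partial/\partial x_i$, we have
\[
d_i\partial_i\log|x|=\frac{d_i|x_i|^2}{2|x|^2}\in\cR,\qquad d_i\partial_i\log d_j=\frac{d_i\partial_i\log|x|}{d_j}-\frac12\mathbf 1_{i=j}\in\cR.
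\]
Checking on generators, we see that $\cR$ is stable under $d_i\partial_i$ and $d_i\overline\partial_i$.

Call $h$ \emph{regular} if it belongs to $\cR$ or is one of $\log|x|$, $\log d_j$, $\log D$, $\Phi$. By induction, any derivative of positive order of a regular function with respect to the $\partial_i,\overline\partial_i$, multiplied by the corresponding product of the $d_i$, belongs to $\cR$. In particular there is $r_0\in(0,1/2)$ such that $d_j(xe^u)/d_j(x)\in[1/2,2]$ whenever $\|u\|_x\le r_0$. On this ball, the derivatives of $u\mapsto h(xe^u)$ of any fixed positive order are bounded with respect to $\|\cdot\|_x$, uniformly in $x$. The same holds for $u\mapsto S(xe^u)/|x|$, because $d_j^k|x_j|e^{d_j/2}\le C_k|x|$.

\begin{lemma}\label{L:disk}
There are $A,B:\Omega\to\CC^3$ and $\Gamma:\Omega\to\mathbb R$, with $A_j/d_j$, $B_j/d_j$ and $\Gamma$ in $\cR$, and constants $C_1\ge1$ and $r_1>0$ depending only on $p$, such that the disks $x(t):=xe^{A(x)t+B(x)t^2}$, $|t|\le r_1$, satisfy:
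\begin{enumerate}[\upshape(i)]
\item $|S(x(t))-S(x)|\le C_1|t|\,(|S(x)|+|t|^2|x|)$;
\item $\bigl|\Phi(x(t))-\Phi(x)-\Gamma(x)|t|^2\bigr|\le C_1|t|^3$;
\item if $|S(x)|\le|x|/10$, then $1/C_1\le\Gamma(x)\le C_1$ and, for $0<\sigma\le r_1$,
\[
\frac1{2\pi}\int_0^{2\pi}D(x(\sigma e^{i\theta}))^{1/2}\,d\theta\le\Bigl(1-\frac{\sigma^2}{C_1}\Bigr)D(x)^{1/2}+C_1\sigma^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put
\[
a_1:=D\,x_2x_3(\overline x_3-\overline x_2)/|x|^3,
\]
define $a_2,a_3$ by cyclic permutation, and let $b:=-\frac12\beta(x)\sum_kx_ka_k^2$. Then $a_j/d_j$ and $b_j$ belong to $\cR$, and
\[
\sum_jx_ja_j=0,\qquad\sum_j|x_j|^2a_j=0,\qquad\sum_jx_j(b_j+a_j^2/2)=0.
\]
So $y(t):=xe^{at+bt^2}$ satisfies $S(y(t))=S(x)+O(|t|^3|x|)$. Also
\[
\Phi(y(t))=\Phi(x)+\Re(\tau_1t+\tau_2t^2)+\Gamma|t|^2+O(|t|^3),
\]
with $\tau_1,\tau_2,\Gamma\in\cR$. Set $A_j:=a_j-\tau_1$ and $B_j:=b_j-\tau_2$, so that $x(t)=e^{-\tau_1t-\tau_2t^2}y(t)$. Scalar multiplication by $\lambda$ preserves each $d_j$ and adds $\log|\lambda|$ to $\Phi$. This proves (i) and (ii).

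For (iii), let $\ell:=\partial_t\overline\partial_t\log|y(t)|$ at $t=0$. This quantity is bounded, and it is non-negative by subharmonicity. At $t=0$ we have $\partial_t\log|y|=0$, and therefore $\partial_td_j(y)=-a_j/2$ and $\partial_t\overline\partial_td_j(y)=\ell$. It follows that, at $t=0$,
\begin{gather*}
\Gamma=\ell\Bigl(1-c\sum_j\frac1{d_j}\Bigr)+\frac c4\sum_j\frac{|a_j|^2}{d_j^2}\ge\frac c4\sum_j\frac{|a_j|^2}{d_j^2},\\
\partial_t\overline\partial_tD(y)^{1/2}=\frac{3\ell}{2D^{1/2}}-\frac{|a_1+a_2+a_3|^2}{16D^{3/2}}.
\end{gather*}
Suppose that $|S(x)|\le|x|/10$ and, say, $|x_1|\ge|x_2|\ge|x_3|$. Then $|x_2|\ge|x|/5$ and
\[
|x_1-x_2|^2=2|x_1|^2+2|x_2|^2-|S(x)-x_3|^2\ge|x|^2/2.
\]
Hence $|a_3|\ge D/C$, while $d_1,d_2,a_1,a_2$ are bounded. Thus $\Gamma\ge1/C$ and $\partial_t\overline\partial_tD(y)^{1/2}\le C-D^{1/2}/C$ at $t=0$. Now average the second-order Taylor expansion of $D(y(t))^{1/2}$, whose remainder is $O(|t|^3D^{1/2})$, over $|t|=\sigma$.
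\end{proof}

\subsection{A reproducing kernel}
Fix $n\ge1$ and put $R:=1+2\delta_n$. Let $\rho$ be the hyperbolic distance in $\DD_n$, whose density $2R/(R^2-|z|^2)$ is at least $1/L_n(z)$. The weighted Bergman kernel
\[
K(z,\zeta):=\frac{3R^2(R^2-|\zeta|^2)^2}{\pi(R^2-z\overline\zeta)^4}
\]
reproduces bounded holomorphic functions on $\DD_n$ when integrated against $dA(\zeta)$.

\begin{lemma}\label{L:FR}
There is an absolute constant $C$ such that, for $k=0,1$ and $z\in\DD_n$,
\[
\int_{\DD_n}|K(z,\zeta)|\,e^{\rho(z,\zeta)/4}\,\frac{|z-\zeta|^k}{L_n(\zeta)^{1+k}}\,dA(\zeta)\le\frac C{L_n(z)}.
\]
\end{lemma}

\begin{proof}
Rescale to $R=1$. We have $|z-\zeta|\le|1-z\overline\zeta|$ and
\[
e^{\rho(z,\zeta)}\le\frac{4|1-z\overline\zeta|^2}{(1-|z|^2)(1-|\zeta|^2)}.
\]
So the integrand is at most $C(1-|z|)^{-1/4}(1-|\zeta|)^{3/4-k}|1-z\overline\zeta|^{k-7/2}$. Apply the standard estimate \cite[Theorem~1.7]{HKZ00}, by which $\int_\DD(1-|\zeta|)^s|1-z\overline\zeta|^{-2-s-t}\,dA(\zeta)\le C(1-|z|)^{-t}$ for $s>-1$ and $t>0$, with $t=3/4$.
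\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Proposition~\ref{P:three}]
Multiplying the $w_n$ and the $\varphi_n$ by suitable constants, we may assume that $w_0=1$ and $C_0=\kappa^3$. From now on, $C$ and the constants implied by $O(\cdot)$ depend only on $p$ and $H$. We take $Q$ large compared with these constants, and then $\kappa_0$ small in terms of $Q$. Set
\[
\varepsilon:=\sqrt\kappa,\qquad\gamma:=Q^{1/4}\varepsilon,\qquad\eta:=Q^{-1/2}\kappa.
\]
Let $\eta_n:=\eta$ if $n\in J\cup\{0\}$, and $\eta_n:=\eta_{n-1}/2$ otherwise. Let $T_n:=\varphi_1+\dots+\varphi_n$, and let $\theta_1,\theta_2,\dots$ be independent and uniformly distributed on $[0,2\pi]$.

We construct holomorphic maps $g^{(n)}=\exp F^{(n)}:\DD_n\to\Omega$, depending continuously on $\theta_1,\dots,\theta_n$, such that, with $y_n:=\Phi(g^{(n)})-\log w_n$,
\begin{align}
\|(F^{(n)})'\|_{g^{(n)}}&\le\gamma/L_n&&\text{on }\Delta_n,\tag{$\mathrm A_n$}\\
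|S(g^{(n)})-T_n|&\le\eta_n\omega_n|g^{(n)}|&&\text{on }\Delta_n,\tag{$\mathrm B_n$}\\
|y_n|&\le1-\kappa\eta_n/(4\eta)&&\text{on }\TT.\tag{$\mathrm C_n$}
\end{align}
For $g^{(0)}$ we take a constant multiple of $(1,e^{2\pi i/3},e^{4\pi i/3})$ with $\Phi(g^{(0)})=0$. Now let $n\ge1$, and suppose that $g:=g^{(n-1)}$ has been constructed.

\emph{Step 1: preliminary estimates.}
By $(\mathrm A_{n-1})$, every regular function $h$ satisfies
\begin{equation}\label{E:grad}
|\nabla(h\circ g)|\le C\gamma/L_{n-1}\le C\gamma\min(1/\delta_{n-1},\,1/L_n)\quad\text{on }\DD_n.
\end{equation}
In particular, $|g|$ and $d_j(g)$ change by a factor of at most $e^{C\gamma\rho(z,\zeta)}$ between two points $z,\zeta\in\DD_n$.

For $\xi\in\TT$, we have $w_{n-1}(\xi)\le e|g(\xi)|$ by $(\mathrm C_{n-1})$ and \eqref{E:Phi}. Integrating \eqref{E:grad} along a radius gives $|g(\xi)|\le2|g(r\xi)|/\omega_{n-1}(r\xi)$ for $r\xi\in\DD_n$. Hypothesis~(2) therefore yields $|\varphi_n|\le C\kappa^3\omega_{n-1}|g|$. Combining this with $(\mathrm B_{n-1})$ and (3), we find that $E:=T_n-S(g)$ satisfies
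\begin{equation}\label{E:E}
|E|\le2\eta_n\omega_{n-1}|g|\le2Q\eta_n\omega_n|g|\quad\text{on }\DD_n.
\end{equation}

The $w_k$ grow geometrically along $J$, so on $\TT$ we have $|T_{n-1}|\le2\kappa^2w_{n-1}\le\eta|g|$. Apply \eqref{E:grad} to $S(x)/|x|$, and note that $\bigl|1-|z|\bigr|\le\delta_n/\omega_n(z)$ on $\Delta_n$. This gives
\begin{equation}\label{E:cone}
\frac{|S(g)|}{|g|}\le2\eta\ \text{ on }\TT,\qquad\frac{|S(g)|}{|g|}\le2\eta+\frac{C\gamma}{Q\omega_n}\ \text{ on }\Delta_n.
\end{equation}

\emph{Step 2: definition of $g^{(n)}$.}
Fix a positive, decreasing Lipschitz function $\chi$ on $\mathbb R$ with $\chi^2=(H+1)C_1$ on $(-\infty,-\frac12]$ and $\chi^2=1/(2C_1)$ on $[\frac12,\infty)$. On $\DD_n$, put $\sigma:=\varepsilon\chi(y_{n-1})$ if $n\in J$, and $\sigma:=0$ otherwise. Let $\psi(z):=e^{i\theta_n}z^{Q^n}$, so that $|\psi|\le C\min(1,\omega_n,\omega_n^2)$. Define
\begin{gather*}
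U:=\sigma A(g)\psi+\sigma^2B(g)\psi^2,\\
u(z):=\int_{\DD_n}K(z,\zeta)\,\bigl(U+\beta(g)E\bigr)(\zeta)\,dA(\zeta),\qquad g^{(n)}:=ge^u.
\end{gather*}
The integrand is bounded locally uniformly in $z$, so $u$ is holomorphic on $\DD_n$. We claim that the remainder $v:=u-U-\beta(g)E$ satisfies
\begin{equation}\label{E:rem}
\|v\|_g\le CQ^{-1/4}\eta_n\omega_n\quad\text{on }\DD_n.
\end{equation}

Since $K$ reproduces $\psi$, $\psi^2$ and $E$, the remainder $v(z)$ is a sum of three integrals
\[
\int_{\DD_n}K(z,\zeta)\bigl(W(\zeta)-W(z)\bigr)h(\zeta)\,dA(\zeta),
\]
in which $(W,h)$ equals $(\sigma A(g),\psi)$, $(\sigma^2B(g),\psi^2)$ and $(\beta(g),E)$ respectively.

The first two occur only for $n\in J$. For them, \eqref{E:grad} and hypothesis~(1) give $|\nabla W_j|\le C\varepsilon\gamma\,d_j(g)/\delta_{n-1}$ almost everywhere. We integrate this Lipschitz bound along the segment $[z,\zeta]$, which stays within hyperbolic distance $\rho(z,\zeta)$ of $z$, and obtain
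\[
\|W(\zeta)-W(z)\|_{g(z)}\,|h(\zeta)|\le C\varepsilon\gamma\,e^{\rho(z,\zeta)/4}\,\frac{|z-\zeta|}{\delta_{n-1}}\,\frac{\delta_n^2}{L_n(\zeta)^2}.
\]
By Lemma~\ref{L:FR}, these two integrals contribute at most $C\varepsilon\gamma\,\omega_n(z)/Q$, and $\varepsilon\gamma/Q=Q^{-1/4}\eta$.

For the third, $|\nabla W|\le C\gamma/(L_n|g|)$. Integrating along the hyperbolic geodesic and using \eqref{E:E}, we obtain
\[
|W(\zeta)-W(z)|\,|E(\zeta)|\le C\gamma Q\eta_n\,e^{\rho(z,\zeta)/4}\,\frac{\delta_n}{L_n(\zeta)}.
\]
This contributes at most $C\gamma Q\eta_n\omega_n(z)$. As $\gamma Q\le Q^{-1/4}$ for small $\kappa$, the claim follows.

From \eqref{E:omega}, \eqref{E:E} and \eqref{E:rem} we deduce that
\begin{gather}
\|u\|_g\le C(\varepsilon\mathbf 1_{n\in J}+\eta_n)\,\omega_{n-1}\le C\varepsilon\omega_{n-1}\quad\text{wherever }\omega_n\le2,\label{E:u}\\
\|u-U\|_g\le C\eta_n\quad\text{on }\TT.\label{E:uT}
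\end{gather}

\emph{Step 3: proof of $(\mathrm A_n)$.}
For $z\in\Delta_n$, use Cauchy's estimate on the circle with centre $z$ and radius $L_n(z)/2$, on which \eqref{E:u} applies. It gives $\|u'\|_g\le C\varepsilon\omega_{n-1}/L_n$. We also have $d_j(g)\le(1+C\varepsilon\omega_{n-1})d_j(g^{(n)})$ and $L_n\le(1-\omega_{n-1})L_{n-1}$. Hence
\[
\|(F^{(n)})'\|_{g^{(n)}}\le(1+C\varepsilon\omega_{n-1})\bigl(1-\omega_{n-1}+CQ^{-1/4}\omega_{n-1}\bigr)\frac\gamma{L_n}\le\frac\gamma{L_n}.
\]

\emph{Step 4: proof of $(\mathrm B_n)$.}
We work on $\Delta_n$. Since $\sum_jg_j\beta_j(g)=1$, Taylor's formula gives
\[
S(ge^u)=S(ge^U)+E+O\bigl(\|v\|_g|g|+\varepsilon|E|\bigr).
\]
By \eqref{E:E} and \eqref{E:rem}, the error term is $O(Q^{-1/4}\eta_n\omega_n|g|)$. If $n\notin J$, then $U=0$. If $n\in J$, then Lemma~\ref{L:disk}(i), with $t=\sigma\psi$, and \eqref{E:cone} give
\[
|S(ge^U)-S(g)|\le C\varepsilon\omega_n^2\Bigl(\varepsilon^2+\frac\gamma{Q\omega_n}\Bigr)|g|\le CQ^{-1/4}\eta\,\omega_n|g|.
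\]
As $S(g)+E=T_n$ and $|g|\le2|g^{(n)}|$, we obtain $(\mathrm B_n)$ for large $Q$.

\emph{Step 5: proof of $(\mathrm C_n)$.}
We work on $\TT$. If $n\notin J$, then $|y_n-y_{n-1}|\le C\eta_n\le\kappa\eta_n/(4\eta)$ by \eqref{E:uT}. This suffices, because $\eta_{n-1}=2\eta_n$. If $n\in J$, then Lemma~\ref{L:disk}(ii) and \eqref{E:uT} give
\[
y_n-y_{n-1}=\sigma^2\Gamma(g)-\log(w_n/w_{n-1})+O(Q^{-1/2}\kappa),
\]
where $1/C_1\le\Gamma(g)\le C_1$ by \eqref{E:cone}. This difference is always $O(\kappa)$. By the choice of $\chi$ and hypothesis~(2), it is at least $\kappa/4$ where $y_{n-1}\le-1/2$, and at most $-\kappa/4$ where $y_{n-1}\ge1/2$. Hence $|y_n|\le1-\kappa/4$. The induction is complete.

\emph{Step 6: moments.}
Fix $\xi\in\TT$, and let $V_n:=\EE\,D(g^{(n)}(\xi))^{1/2}$. Conditionally on $\theta_1,\dots,\theta_{n-1}$, the values $g^{(n-1)}(\xi)$ and $\sigma(\xi)$ are fixed and $\psi(\xi)$ is uniform on $\TT$. For $n\in J$, Lemma~\ref{L:disk}(iii) and \eqref{E:uT} thus give
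\[
V_n\le(1+C\eta)\bigl((1-\kappa/C)V_{n-1}+C\kappa\bigr).
\]
For $n\notin J$ we have $V_n\le(1+C\eta_n)V_{n-1}$, and these factors have product at most $1+C\eta$ over any run of consecutive indices outside $J$. Since $\eta=Q^{-1/2}\kappa$, it follows that $V_n\le C$ for all $n$. By \eqref{E:Phi} and $(\mathrm C_n)$,
\begin{equation}\label{E:momn}
\EE|g^{(n)}(\xi)|^p\le Cw_n(\xi)^p.
\end{equation}

\emph{Step 7: passage to the limit.}
On the disk $|z|\le1-\delta_{n+1}$, the series $\sum_{k>n}\omega_{k-1}$ converges uniformly, with sum at most $3$. By \eqref{E:u}, on this disk $|g^{(k)}|$ and $d_j(g^{(k)})$ stay within a factor $C$ of their values at $k=n$, for all $k>n$. Using \eqref{E:u} again, we see that $F^{(k)}$ converges uniformly there. So $g^{(k)}$ converges locally uniformly on $\DD$ to a holomorphic map $(g_1,g_2,g_3)$ with values in $\Omega$. By $(\mathrm B_k)$, we have $g_1+g_2+g_3=\sum\varphi_k$.

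If $\delta_{n+1}\le1-r\le\delta_n$, then $|g_j(r\xi)|\le C|g^{(n)}(r\xi)|\le C|g^{(n)}(\xi)|$ by $(\mathrm A_n)$. Thus \eqref{E:momn} implies \eqref{E:moment}.

Finally, by \eqref{E:u}, on $\overline\DD$ each of $\log|g^{(k)}|$ and $\log d_j(g^{(k)})$ changes by at most $C\varepsilon$ at an index $k\in J$, and by at most $C\eta$ in total over a run of indices outside $J$. Their absolute values at $k=n$ are therefore at most $C+\#(J\cap[1,n])$. The same bound holds for the limit map on $|z|\le1-\delta_n$. Since $\bigl|\log|x_j|\bigr|\le\bigl|\log|x|\bigr|+d_j(x)$, this proves \eqref{E:quiet}.
\end{proof}

\section{Proof of Theorem~\ref{T:fail}}\label{S:fail}

In both cases the polynomials are dense in $X$. It is therefore enough to show that the nowhere-vanishing functions do not span $X$. The functional constructed at the end of the proof of Theorem~\ref{T:crit} then has the required properties.

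For (a) we use the following lemma, whose proof adapts the Wronskian method of Cartan \cite{Ca33}.

\begin{lemma}\label{L:Cartan}
Let $k_n$ be integers with $0\le k_n\le n$ and $k_n\to\infty$. Then $f(z):=\prod_{n\ge1}(1-ez^{2^n})^{k_n}$ is not a finite sum of nowhere-vanishing functions in $\hol(\DD)$.
\end{lemma}

\begin{proof}
Note that $\log|f(z)|\le e\sum_nn|z|^{2^n}\le e/(1-|z|)$. Suppose that $f=\sum_{j=1}^Ng_j$, where $g_j=e^{F_j}$ and $N$ is minimal. Then the $g_j$ are linearly independent. Let $h\not\equiv0$ be their Wronskian divided by $g_1\cdots g_N$. Replacing the $j$-th column of the Wronskian by the sum of all the columns, we get
\begin{equation}\label{E:W}
g_jh=\sum_{i=0}^{N-1}P_{ij}f^{(i)}.
\end{equation}
Here $h$ and the $P_{ij}$ are polynomials in the derivatives of positive order of $F_1,\dots,F_N$.

Let $m(r,\cdot)$ denote the mean of $\log^+|\cdot|$ over $|z|=r$, and put $T(r):=2+\sum_jm(r,g_j)$. For $1/2\le r<R<1$, the Schwarz integral formula gives $|F_j^{(i)}|\le CT(R)(R-r)^{-i-1}$ on $|z|\le r$, for $1\le i\le N$. Hence $m(r,h)$ and $m(r,P_{ij})$ are at most $C\log(T(R)/(R-r))$. Jensen's formula gives $m(r,1/h)\le m(r,h)+C$, and Cauchy's estimate gives $m(r,f^{(i)})\le C/(1-r)$. So \eqref{E:W} implies that
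\[
T(r)\le\tfrac12T(R)+C/(R-r).
\]
Iterating along the radii $r'-(2/3)^k(r'-r)$, where $r':=(1+r)/2$, yields $T(r)\le C/(1-r)$. Consequently $m(r,h)\le C\log(1/(1-r))$.

On the other hand, by \eqref{E:W}, $h$ vanishes to order at least $k_n-N$ at each of the $2^n$ solutions of $z^{2^n}=1/e$. Jensen's formula at radius $\exp(-2^{-\nu})$ now gives $\sum_{n<\nu}(k_n-N)^+\le C\nu$ for all $\nu$. This contradicts $k_n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:fail}]
(a) The functions $h_N(z):=\prod_{n\ge N}(1-ez^{2^n})$ satisfy $|h_N(z)|\le(1-|z|)^{-C}$ uniformly in $N\ge1$, and they tend to $1$ pointwise. Every power of $1/(1-r)$ is integrable against $v$. By dominated convergence, we can therefore choose $N_1<N_2<\cdots$ so that the products $h_{N_1}\cdots h_{N_j}$ converge in $X$. Their limit has the form in Lemma~\ref{L:Cartan}, with $k_n=\#\{j:N_j\le n\}$.

(b) Let $X^\infty$ be the space of $f\in\hol(\DD)$ with $\sup(1-|z|^2)^a|f(z)|<\infty$. Let $K_N$ be the set of sums of $N$ functions of norm at most $N$ in $X^\infty$, each of which is nowhere-vanishing or identically zero. By the theorems of Montel and Hurwitz, $K_N$ is closed under locally uniform limits.

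Suppose that the nowhere-vanishing functions span $X$. By Baire's theorem, some $K_N\cap X$ has interior in $X$, and so $K_N$ contains the unit ball of $X$ for some larger $N$. Taking limits of dilates, we see that the nowhere-vanishing functions also span $X^\infty$.

Call $f\in X^\infty$ \emph{large} if, for some $R,c>0$, every closed hyperbolic disk of radius $R$ contains a point where $(1-|z|^2)^a|f(z)|\ge c$. One example is $\sum_nQ^{an}z^{Q^n}$ for a large integer $Q$, since its $n$-th term dominates on the circle $|z|=\exp(-Q^{-n})$. Choose a large function $f=g_1+\dots+g_N$, with nowhere-vanishing $g_j\in X^\infty$, for which $N$ is as small as possible.

By the minimum principle, there are $z_k\in\DD$ with $|z_k|\to1$ and $|g_1(z_k)|\le|g_1(0)|$. Take automorphisms $\phi_k$ of $\DD$ with $\phi_k(0)=z_k$. Apply the isometries $h\mapsto(h\circ\phi_k)(\phi_k')^a$ of $X^\infty$ to $f$ and the $g_j$, and pass to locally uniform limits along a subsequence. The limit obtained from $f$ is large, with the same $R$ and $c$. The limit obtained from $g_1$ vanishes at $0$, and hence identically, by Hurwitz's theorem. This contradicts the minimality of $N$.
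\end{proof}

\section{Concluding remarks}\label{S:conclusion}

Theorem~\ref{T:crit} reduces GKZ theorems on the disk to a single question: do the test functions span the space? In the Hardy and Dirichlet spaces, two nowhere-vanishing summands suffice \cite{MR15,MRR18}. In Bergman spaces our construction uses a very large number of summands, and we have made no attempt to reduce it.

Theorems~\ref{T:main} and \ref{T:fail} separate power weights from weights that decay faster than every power, but they do not classify all radial weights. Nor does our method reach the critical spaces $\cD^p_{p-1}$. We leave the following problems open.

\begin{questions}\leavevmode
\begin{enumerate}[\upshape(1)]
\item Does Theorem~\ref{T:main} hold for a radial weight $v$ precisely when $v$ is doubling, in the sense that $\int_r^1v\le C\int_{(1+r)/2}^1v$?
\item Do the nowhere-vanishing functions span $\cD^p_{p-1}$ for $p\ne2$? Do they span the little Bloch space?
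\item What is the least possible $N(p,\alpha)$ in Theorem~\ref{T:sum}?
\end{enumerate}
\end{questions}

\begin{thebibliography}{99}

\bibitem{Ca33} H.~Cartan, \emph{Sur les z\'eros des combinaisons lin\'eaires de $p$ fonctions holomorphes donn\'ees}, Mathematica (Cluj) \textbf{7} (1933), 5--31.

\bibitem{CHMR22} C.~Chu, M.~Hartz, J.~Mashreghi and T.~Ransford, \emph{A Gleason--Kahane--\.Zelazko theorem for reproducing kernel Hilbert spaces}, Bull. Lond. Math. Soc. \textbf{54} (2022); arXiv:2011.03360.

\bibitem{FG01} F.~Forstneri\v c and J.~Globevnik, \emph{Proper holomorphic discs in $\CC^2$}, Math. Res. Lett. \textbf{8} (2001), 257--274.

\bibitem{Gl67} A.~M. Gleason, \emph{A characterization of maximal ideals}, J. Analyse Math. \textbf{19} (1967), 171--172.

\bibitem{HKZ00} H.~Hedenmalm, B.~Korenblum and K.~Zhu, \emph{Theory of Bergman Spaces}, Springer, New York, 2000.

\bibitem{Ho77} C.~Horowitz, \emph{Factorization theorems for functions in the Bergman spaces}, Duke Math. J. \textbf{44} (1977), 201--213.

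\bibitem{KZ68} J.-P. Kahane and W.~\.Zelazko, \emph{A characterization of maximal ideals in commutative Banach algebras}, Studia Math. \textbf{29} (1968), 339--343.

\bibitem{KR17} T.~Korhonen and J.~R\"atty\"a, \emph{Zero sequences, factorization and sampling measures for weighted Bergman spaces}, arXiv:1709.09956.

\bibitem{MRR18} J.~Mashreghi, J.~Ransford and T.~Ransford, \emph{A Gleason--Kahane--\.Zelazko theorem for the Dirichlet space}, J. Funct. Anal. \textbf{274} (2018), 3254--3262.

\bibitem{MR15} J.~Mashreghi and T.~Ransford, \emph{A Gleason--Kahane--\.Zelazko theorem for modules and applications to holomorphic function spaces}, Bull. Lond. Math. Soc. \textbf{47} (2015), 1014--1020.

\bibitem{MR18} J.~Mashreghi and T.~Ransford, \emph{Gleason--Kahane--\.Zelazko theorems in function spaces}, Acta Sci. Math. (Szeged) \textbf{84} (2018), 227--238.

\bibitem{Pe03} V.~V. Peller, \emph{Hankel Operators and Their Applications}, Springer, New York, 2003.

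\end{thebibliography}

\end{document}
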